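\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bA}{\mathbb A}
\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\J}{\mathcal J}
\newcommand{\e}{\varepsilon}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\title{Non-existence of minimizers for Koiter's nonlinear shell model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We answer in the negative the question whether Koiter's nonlinear shell energy has minimizers.
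For every clamped shell, and every smooth load outside a closed subspace of infinite codimension, the infimum is not attained once the amplitude of the load is small enough.
For a generic H\"older continuous load it is not attained at any non-zero amplitude.
We also determine how existence is restored.
A load of small amplitude $t$ has a classical equilibrium, which is the unique minimizer among the configurations whose stretches are at least $C|t|$, and the order $|t|$ of this threshold is optimal.
The proofs combine the relaxation of the energy, in which the bending term disappears, with a thickening of the shell and rigidity in co-dimension zero.
\end{abstract}

\section{Introduction}

A classical theorem of Bernadou and Ciarlet \cite{BC76} states that the linear Koiter equations of a clamped shell have a unique solution, whatever the shape of the shell and the load.
These equations linearize a model proposed by Koiter in 1966 \cite{Koi66}, whose energy is quadratic in the changes of the two fundamental forms.
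This paper concerns the existence problem for the nonlinear model.

Let $\omega\subset\R^2$ be a bounded, connected, open set with smooth boundary.
For an immersion $f:\omega\to\R^3$, set
\[
n_f=\frac{\partial_1f\times\partial_2f}{|\partial_1f\times\partial_2f|},
\qquad g_f=df^Tdf,\qquad b_f=-df^Tdn_f .
\]
The unloaded shell is a smooth immersion $\theta:\bar\omega\to\R^3$, with normal $n$ and fundamental forms $g$ and $b$.
Koiter's energy, and the total energy under a dead load $p\in L^2(\omega;\R^3)$, are
\begin{equation}\label{eq:K}
\K(f)=\int_\omega\Big(\frac14\,q(g_f-g)+\frac\kappa2\,q(b_f-b)\Big)dx,
\qquad
\J_p(f)=\K(f)-\int_\omega p\cdot(f-\theta)\,dx .
\end{equation}
Here $\kappa>0$ is proportional to the square of the thickness, and for a symmetric matrix $G$,
\[
q(G)=\bA G:G,\qquad
\bA G=\sqrt{\det g}\,\big(\lambda_0\tr(g^{-1}G)\,g^{-1}+\mu_0\,g^{-1}Gg^{-1}\big),
\]
with elastic constants $\lambda_0\ge0$ and $\mu_0>0$; see \cite[Sec.~4.1]{Cia05}.

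Whether $\J_p$ has a minimizer is a long-standing open problem of shell theory; see, e.g., \cite{CM18,Mar19}.
It has led to several modified energies for which existence can be proved \cite{BCM15,Ani18,CM18,Mar19}.
The stretching term in \eqref{eq:K} is not quasiconvex, but this alone does not decide the question.
In particular, it leaves open the case of small loads, where one expects a minimizer close to the solution of the linear theory.

We formulate the problem so as to cover a whole range of function spaces at once.

\begin{definition}
The \textbf{admissible configurations} are the elements of
\begin{multline*}
\A=\big\{f\in W^{1,4}(\omega;\R^3):\ \operatorname{rank}df=2\text{ a.e.},\ n_f\in W^{1,2},\ b_f\in L^2,\\
f=\theta\text{ and }n_f=n\text{ on }\partial\omega\big\}.
\end{multline*}
We denote by $\A^\infty$ the set of smooth immersions of $\bar\omega$ that equal $\theta$ near $\partial\omega$.
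A load $p$ \textbf{admits a minimizer} if $\J_p$ attains its infimum on some class $\A'$ with $\A^\infty\subset\A'\subset\A$.
\end{definition}

The linearizations of $g_f$ and $b_f$ at $\theta$ in the direction $\eta$ are
\[
\dot g(\eta)=d\theta^Td\eta+d\eta^Td\theta,\qquad
\dot b(\eta)_{\alpha\beta}=n\cdot(\partial_{\alpha\beta}\eta-\Gamma^\sigma_{\alpha\beta}\partial_\sigma\eta),
\]
where $\Gamma$ denotes the Christoffel symbols of $g$, and derivatives are distributional.
The next definition singles out the loads that the linearized shell carries without bending.

\begin{definition}
We denote by $\N$ the space of all $p\in L^2(\omega;\R^3)$ for which there exists $\eta\in H^1_0(\omega;\R^3)$ with
\begin{equation}\label{eq:N}
\dot b(\eta)=0\qquad\text{and}\qquad-\dv\big(d\theta\,\bA\dot g(\eta)\big)=p .
\end{equation}
The cone $\N_+\subset\N$ is defined by the further requirement that $\bA\dot g(\eta)$ be positive semidefinite a.e.
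\end{definition}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let the shell $\theta$ and the constants $\kappa,\lambda_0,\mu_0$ be arbitrary.
\begin{enumerate}
\item[(i)] For every $p\in C^1(\bar\omega;\R^3)\setminus\N_+$ there is $t_0>0$ such that $tp$ admits no minimizer for $0<t<t_0$.
\item[(ii)] The space $\N$ is closed and of infinite codimension in $L^2$, and $\N_+\cap(-\N_+)=\{0\}$.
Part (i) applies to an open dense set of smooth loads, and to at least one of $\pm p$ for every smooth $p\ne0$.
If $\theta$ is a minimal surface or a part of a sphere, then $\N_+=\{0\}$.
\item[(iii)] Let $\mathcal P$ be the closure of the smooth loads in $C^{0,1/4}(\bar\omega;\R^3)$.
For $p$ in a dense $G_\delta$ subset of $\mathcal P$, the load $tp$ admits no minimizer for any $t\neq0$.
If $\theta$ is planar, the same holds for every $p\in L^2$ with $p\cdot n\not\equiv0$.
\end{enumerate}
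\end{theorem}

The first ingredient of the proof is the relaxation of $\K$, which turns out not to depend on $\kappa$.
For $u\in W^{1,4}(\omega;\R^3)$, let
\[
\K_0(u)=\frac14\int_\omega\min_{N\ge0}q(du^Tdu+N-g)\,dx,
\]
the minimum being taken over the positive semidefinite matrices.

\begin{theorem}\label{thm:relax}
Let $u\in\theta+W^{1,4}_0(\omega;\R^3)$.
If $f_k\in\A$ converge to $u$ weakly in $W^{1,4}$, then $\liminf\K(f_k)\ge\K_0(u)$.
There is such a sequence in $\A^\infty$ with $\K(f_k)\to\K_0(u)$.
\end{theorem}

The sequences in Theorem~\ref{thm:relax} compress thin strips of the shell almost to curves.
It is therefore natural to bound the stretches from below, and to consider
\[
\A_\delta=\{f\in\A:\ g_f\ge\delta^2g\ \text{ a.e.}\}.
\]
A very weak bound of this kind restores existence.

\begin{theorem}\label{thm:exist}
Let $p\in C^\infty(\bar\omega;\R^3)$. There are constants $t_1,c,C>0$ such that the following holds for $0<|t|<t_1$.
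\begin{enumerate}
\item[(i)] $\J_{tp}$ has a critical point $f_t\in\A\cap C^4(\bar\omega;\R^3)$ with $\|f_t-\theta\|_{C^4}\le C|t|$.
\item[(ii)] If $C|t|\le\delta\le1/2$, then $f_t$ is the unique minimizer of $\J_{tp}$ in $\A_\delta$.
\item[(iii)] If $p\notin\N$ and $0<\delta\le c|t|$, then $f_t$ does not minimize $\J_{tp}$ in $\A_\delta$.
\end{enumerate}
\end{theorem}

\paragraph{Sketch of proofs}
Since $b_f=-df^Tdn_f$, the normal can turn at little cost where $df$ nearly degenerates.
By inserting many shallow pleats, each inside a thin compressed strip, we change $b_f$ at will while hardly changing $f$ and $g_f$.
Together with convex integration, this gives Theorem~\ref{thm:relax}.
It follows that a minimizer must satisfy $b_f=b$, and must be a membrane in tension.

To show that these conditions are too restrictive, we use the idea of Alpern, Kupferman and Maor \cite{AKM22}.
One extends $f$ along its normal to a three-dimensional body, compares it with the normal extension of the reference surface, and applies a rigidity theorem in co-dimension zero.
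The method does not apply directly to \eqref{eq:K}, because $\K$ does not control $dn_f$ where $df$ degenerates \cite[Sec.~5]{AKM22}.
For a minimizer, however, tension forces the stress to have a square-integrable gradient.
We can then cut off the normal near the degenerate set, with an error that is small in $L^1$.
We prove a version of the thickening argument that tolerates such errors.
It shows that minimizers are $O(t)$-close to $\theta$, and linearizing yields $p\in\N_+$.
The same estimate gives the threshold in Theorem~\ref{thm:exist}.

\paragraph{Related work}
We compare our results with three lines of research.
\begin{enumerate}
\item \textbf{Existence theorems.}
The results of \cite{BCM15,Ani18,CM18,Mar19} concern energies that approximate Koiter's for small strains.
Here the energy is \eqref{eq:K} itself, and the shell is arbitrary.
In three-dimensional elasticity, the identification of the solution given by the implicit function theorem with a minimizer goes back to Zhang \cite{Zha91}.

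\item \textbf{Membranes.}
$\K_0$ is the tension-field energy, known from the work of Pipkin \cite{Pip94} and Le Dret and Raoult \cite{LR95} to be the relaxation of the stretching term alone.
The point of Theorem~\ref{thm:relax} is that Koiter's bending term, at a fixed thickness, does not alter this relaxation.

\item \textbf{Rigidity estimates.}
Thickening is also the basis of the nonlinear Korn inequalities in \cite{CGM06,AKM24}; see \cite{LN26} for spherical targets.
A related local reduction to the estimate of Friesecke, James and M\"uller appears in \cite{Bas26}.
Proposition~\ref{prop:rigid} below is a variant of these results, in which the bending error is measured in $L^1$ and only on Whitney discs.
\end{enumerate}

\paragraph{Structure of the paper}
Section~\ref{sec:prelim} collects the results that we quote and proves the thickening estimate.
Theorems~\ref{thm:relax}, \ref{thm:main} and \ref{thm:exist} are proved in Sections~\ref{sec:relax}, \ref{sec:main} and \ref{sec:exist}, respectively.
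Section~\ref{sec:disc} discusses their scope.
An approximation lemma is proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{General notations}

We write $\|\cdot\|$ for the norm of $L^2(\omega)$, and $A:B=\tr(A^TB)$.
The divergence of a matrix field is taken row by row.
The letters $c,C$ denote positive constants that depend only on the shell and on the fixed load $p$, unless stated otherwise.

For $f\in\A$, taking the curl of $n_f\cdot df=0$ shows that $b_f$ is symmetric.
Since $dn_f$ takes values in the image of $df$,
\begin{equation}\label{eq:wein}
dn_f=-df\,g_f^{-1}b_f .
\end{equation}
In particular $dn=-d\theta\,S$, where $S=g^{-1}b$.
The operator norm of $df\,g_f^{-1}$ is the reciprocal of the least singular value of $df$.
Note also that $\theta(\partial\omega)$ is not contained in a line, as it contains a closed regular curve.

\subsection{Quoted results}\label{sec:quoted}

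\paragraph{Geometric rigidity}
If $U\subset\R^3$ is a bounded Lipschitz domain and $F\in H^1(U;\R^3)$, then there is $R\in\SO(3)$ with
\begin{equation}\label{eq:FJM}
\|dF-R\|_{L^2(U)}\le C_U\|\dist(dF,\SO(3))\|_{L^2(U)} .
\end{equation}
The constant is invariant under dilations, and is uniform over uniformly bi-Lipschitz images of a fixed domain \cite{FJM02,FJM06}.
We also use the weighted Poincar\'e inequality (see the proof of \cite[Thm.~3.1]{FJM02}): for $Y\in L^2(\omega)\cap H^1_{\rm loc}(\omega)$,
\begin{equation}\label{eq:WP}
\inf_{A\text{ constant}}\|Y-A\|\le C\,\|\dist(\cdot,\partial\omega)\,\nabla Y\| .
\end{equation}

\paragraph{The linear theory}
If $\eta\in H^1_0(\omega;\R^3)$ and $\dot b(\eta)\in L^2$, then
\begin{equation}\label{eq:korn}
\|\eta\|_{H^1}+\|\eta\cdot n\|_{H^2}\le C\big(\|\dot g(\eta)\|+\|\dot b(\eta)\|\big).
\end{equation}
Indeed, this holds modulo infinitesimal rigid motions by Korn's inequality on a surface \cite[Sec.~4.3]{Cia05}, and no such motion other than zero vanishes on $\theta(\partial\omega)$.
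The linear Koiter problem asks for $\eta$, with tangential part in $H^1_0$ and normal part in $H^2_0$, such that
\begin{equation}\label{eq:lin}
\int_\omega\Big(\frac12\bA\dot g(\eta):\dot g(v)+\kappa\,\bA\dot b(\eta):\dot b(v)\Big)dx=\int_\omega p\cdot v\,dx
\qquad\text{for all }v\in C_c^\infty(\omega;\R^3).
\end{equation}
It has a unique solution.
If the tangential and normal parts of $p$ are in $H^{m+1}$ and $H^m$, where $m\ge0$, then those of $\eta$ are in $H^{m+3}$ and $H^{m+4}$ \cite[Sec.~4.4]{Cia05}.

\paragraph{Kuiper's corrugation}
Let $f\in\A^\infty$, $a\in C_c^\infty(\omega)$ and $\xi\in\R^2$.
Then there are $f_k\in\A^\infty$ such that $f_k\to f$ and $g_{f_k}\to g_f+a^2\xi\otimes\xi$ uniformly.
This is the basic step in the proof of the Nash--Kuiper theorem \cite{Kui55}.

\subsection{Rigidity by thickening}

Fix a Whitney family of discs $B_j$, with radii $r_j\le r_0$ comparable to $\dist(B_j,\partial\omega)$.
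The discs $\frac12B_j$ cover $\omega$, and the discs $2B_j$ lie in $\omega$ and have bounded overlap.
The number $r_0\le1$ depends only on $\theta$, and is chosen in the next proof.

In the following proposition the vector field $\nu$ plays the role of the normal of $f$, but it need not be normal or of unit length.

\begin{proposition}\label{prop:rigid}
Let $f\in\theta+H^1_0(\omega;\R^3)$ and $\nu\in L^2\cap W^{1,1}_{\rm loc}(\omega;\R^3)$.
Define the matrix fields
\[
X=(df,\nu)(d\theta,n)^{-1},\qquad E=d\nu+df\,S .
\]
Then
\[
\|df-d\theta\|^2+\|\nu-n\|^2\le C\,\|\dist(X,\SO(3))\|^2+C\sum_j\|E\|_{L^1(B_j)}^2 .
\]
The same holds, with the same discs and constant, if $\theta$ is replaced by any immersion in a small $C^2(\bar\omega)$-neighborhood of $\theta$.
\end{proposition}

\begin{proof}
Let $B$ be one of the discs, of radius $r$.
Choose $R\in\SO(3)$ that minimizes $\rho=\|X-R\|_{L^2(B)}$, and set
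\[
\alpha=\|\dist(X,\SO(3))\|_{L^2(B)},\qquad\beta=\|E\|_{L^1(B)} .
\]
We have $d(\nu-Rn)=E-(X-R)\,d\theta\,S$, and the $L^1(B)$ norm of this field is at most $\beta+Cr\rho$.
By the Sobolev--Poincar\'e inequality, which is scale invariant in the plane, there is $v\in\R^3$ with
\[
\|\nu-Rn-v\|_{L^2(B)}\le C(\beta+r\rho).
\]

We thicken $B$ to the cylinder $U=B\times(-r,r)$, and extend $\theta$ and $f$ by
\[
\Theta(x,z)=\theta(x)+z\,n(x),\qquad F(x,z)=f(x)+z\,(Rn(x)+v).
\]
If $r_0$ is small, then $d\Theta$ is close on $U$ to a constant invertible matrix, so that $\Theta$ is a uniformly bi-Lipschitz embedding of $U$.
Since $d\Theta=(d\theta(I-zS),n)$,
\[
dF-X\,d\Theta=\big(z\,(X-R)\,d\theta\,S,\ Rn+v-\nu\big).
\]
Hence $\|dF\,d\Theta^{-1}-X\|_{L^2(U)}\le C\sqrt r\,(\beta+r\rho)$.
Apply \eqref{eq:FJM} to $F\circ\Theta^{-1}$.
Since $X$ does not depend on $z$, we obtain $\rho\le C(\alpha+\beta+r\rho)$.
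For small $r_0$ this gives $\rho\le C(\alpha+\beta)$.

Denote by $R_j$ and $\rho_j$ the quantities obtained for $B_j$.
Let $\varphi_j$ be a partition of unity subordinate to the $B_j$, with $|\nabla\varphi_j|\le C/r_j$, and let $Y=\sum\varphi_jR_j$.
Then $Y-X=\sum\varphi_j(R_j-X)$ and $\nabla Y=\sum(R_j-X)\otimes\nabla\varphi_j$.
By \eqref{eq:WP}, there is a constant matrix $A$ with $\|X-A\|^2\le C\sum\rho_j^2$.
Since $\|\dist(X,\SO(3))\|^2\le\sum\rho_j^2$, we may take $A\in\SO(3)$.

It remains to compare $A$ with the identity.
By the Poincar\'e and trace inequalities applied to $f-A\theta$, there is $w\in\R^3$ with
\[
\|(I-A)\theta-w\|_{L^2(\partial\omega)}^2\le C\sum\rho_j^2 .
\]
On the plane orthogonal to the axis of $A$, the map $I-A$ is a similarity of ratio $|I-A|/\sqrt2$.
As $\theta(\partial\omega)$ is not contained in a line, the left-hand side is at least $c|I-A|^2$.
Thus $\|X-I\|^2\le C\sum\rho_j^2$, which is the claim.
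All the constants are stable under $C^2$-small changes of $\theta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:relax}}\label{sec:relax}

The proof has three steps. We show that $b_f$ can be changed independently of $f$ and $g_f$, deduce the upper bound, and prove the lower bound.

\bigskip\noindent\emph{Step~I: Pleating.}

\begin{lemma}\label{lem:pleat}
Let $f\in C^4(\bar\omega;\R^3)$ be an immersion, $a\in C_c^\infty(\omega)$, $|\xi|=1$, $0<\lambda\le1$ and $0<s\le1/4$.
For small $\ell>0$ there are $C^3$ immersions $f_\ell$, smooth if $f$ is smooth and equal to $f$ near $\partial\omega$, which converge uniformly to $f$ as $\ell\to0$ and satisfy
\begin{gather*}
\limsup_{\ell\to0}\|g_{f_\ell}-g_f\|^2\le Cs,\\
\limsup_{\ell\to0}\|b_{f_\ell}-b_f-a\,\xi\otimes\xi\|^2\le C\Big(s+\|a\|_\infty^2\frac{\lambda^2}{s}\Big).
\end{gather*}
The constant depends only on $\omega$ and on upper bounds for $\|f\|_{C^2}$ and $\|a\|_\infty$.
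The singular values of $df_\ell$ are at least $\lambda/2$ times the minimum over $\bar\omega$ of those of $df$.
\end{lemma}

\begin{proof}
Choose a smooth $\sigma:\R\to\R$ with $\sigma(0)=0$ and $\sigma(\tau+1)=\sigma(\tau)+1$, such that
\[
\lambda\le\sigma'\le2,\qquad\sigma'=\lambda\ \text{ on }[0,s],\qquad\sigma'=1\ \text{ outside }[-s,3s]+\mathbb Z .
\]
Choose a smooth $1$-periodic function $P$ with $P''=1$ outside $[0,\lambda s]+\mathbb Z$, and $|P''|\le2/(\lambda s)$ everywhere.
Let $\zeta\in C_c^\infty(\omega;[0,1])$ equal $1$ near the support of $a$.
Writing $\tau=x\cdot\xi/\ell$, define
\[
\tilde f=f+\ell^2aP(\tau)\,n_f,\qquad
\Phi(x)=x+\ell\,\zeta(x)(\sigma(\tau)-\tau)\,\xi,\qquad
f_\ell=\tilde f\circ\Phi .
\]
In what follows, the terms $O(\ell)$ may depend on all the data except $\ell$.
We have
\[
d\Phi=H+O(\ell),\qquad H=I+\zeta\,(\sigma'(\tau)-1)\,\xi\otimes\xi\ \ge\ \lambda I .
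\]
Thus $\Phi$ is increasing along every line parallel to $\xi$ and is the identity near $\partial\omega$, so it is an orientation-preserving diffeomorphism of $\bar\omega$.
Moreover,
\[
d\tilde f=df+O(\ell),\qquad b_{\tilde f}=b_f+aP''(\tau)\,\xi\otimes\xi+O(\ell).
\]
This gives the bound on the singular values.
Both fundamental forms transform as tensors under $\Phi$, and $\Phi(x)\cdot\xi/\ell=\sigma(\tau)$ near the support of $a$.
Therefore
\[
g_{f_\ell}=Hg_fH+O(\ell),\qquad
b_{f_\ell}=Hb_fH+a\,P''(\sigma(\tau))\,\sigma'(\tau)^2\,\xi\otimes\xi+O(\ell).
\]
Outside $[-s,3s]+\mathbb Z$ we have $H=I$ and $P''(\sigma)\sigma'^2=1$.
The factor $|P''(\sigma)|\sigma'^2$ is at most $2\lambda/s$ on $[0,s]$, and at most $4$ on the rest of $[-s,3s]$.
Averaging over $\tau$ gives the two estimates.
\end{proof}

\bigskip\noindent\emph{Step~II: The upper bound.}\medskip

We need the following relative form of a theorem of Gromov and Eliashberg \cite{GE71}; a proof is given in Appendix~\ref{app}.

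\begin{lemma}\label{lem:dense}
$\A^\infty$ is dense in $\theta+W^{1,4}_0(\omega;\R^3)$ in the norm of $W^{1,4}$.
\end{lemma}

Let $\mathcal C$ be the closure of $\{(f,g_f,b_f):f\in\A^\infty\}$ in $C^0\times L^2\times L^2$, where $L^2$ refers to symmetric matrix fields.
Let $\mathcal C'$ be the closure of the corresponding set of pairs $(f,g_f)$.

By Lemma~\ref{lem:pleat} with $\lambda=s\to0$, translation by $(0,0,a\,\xi\otimes\xi)$ maps a dense subset of $\mathcal C$ into $\mathcal C$, hence it maps all of $\mathcal C$ into $\mathcal C$.
Finite sums of the fields $a\,\xi\otimes\xi$ are dense in $L^2$, so $\mathcal C=\mathcal C'\times L^2$.

In the same way, Kuiper's corrugation shows that translation by $(0,a^2\xi\otimes\xi)$ maps $\mathcal C'$ into itself.
Finite sums of these fields are dense among the positive semidefinite $L^2$ fields.
By Lemma~\ref{lem:dense}, $(u,du^Tdu)\in\mathcal C'$.
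We conclude that
\[
(u,\ du^Tdu+N,\ b)\in\mathcal C\qquad\text{for every }N\in L^2\text{ with }N\ge0 .
\]
Take for $N$ the pointwise minimizer in the definition of $\K_0(u)$, which satisfies $|N|\le C|du^Tdu-g|$.
We obtain $f_k\in\A^\infty$ with $f_k\to u$ uniformly and $\K(f_k)\to\K_0(u)$.
Since $g_{f_k}$ is bounded in $L^2$, the convergence is also weak in $W^{1,4}$.

\bigskip\noindent\emph{Step~III: The lower bound.}\medskip

The function $G\mapsto\min_{N\ge0}q(G+N)$ is convex, and non-decreasing for the order of symmetric matrices.
The map $A\mapsto A^TA$ is convex for the same order.
Hence the integrand of $\K_0$ is convex in $du$, and $\K_0$ is weakly lower semicontinuous.
Since $\K\ge\K_0$ on $\A$, the proof is complete.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

There are six steps; the first four prove part (i).
\begin{description}
\item[\normalfont\emph{Step~I}:] A minimizer satisfies $b_f=b$ and is a membrane in tension.
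\item[\normalfont\emph{Step~II}:] Its stress has interior regularity.
\item[\normalfont\emph{Step~III}:] By thickening, a minimizer for the load $tp$ is $O(t)$-close to $\theta$.
\item[\normalfont\emph{Step~IV}:] If minimizers exist along a sequence $t\downarrow0$, then $p\in\N_+$.
\item[\normalfont\emph{Step~V}:] We analyze $\N$ and $\N_+$, proving (ii).
\item[\normalfont\emph{Step~VI}:] We treat loads of arbitrary amplitude, proving (iii).
\end{description}

\bigskip\noindent\emph{Step~I: Necessary conditions.}

\begin{proposition}\label{prop:nec}
Suppose that $p\in L^2$ admits a minimizer $f$, and let $T=\bA(g_f-g)$ be its stress. Then
\[
b_f=b,\qquad T\ge0,\qquad \|T\|^2\le C\int_\omega p\cdot(f-\theta)\,dx,
\]
where $C$ does not depend on $p$, and
\begin{equation}\label{eq:EL}
\int_\omega df\,T:dv\,dx=\int_\omega p\cdot v\,dx\qquad\text{for all }v\in W^{1,4}_0(\omega;\R^3).
\end{equation}
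\end{proposition}

\begin{proof}
By Theorem~\ref{thm:relax}, for every $u\in\theta+W^{1,4}_0$ and every $L^2$ field $N\ge0$,
\[
\J_p(f)\le\frac14\int_\omega q(du^Tdu+N-g)\,dx-\int_\omega p\cdot(u-\theta)\,dx .
\]
The choice $(u,N)=(f,0)$ gives $b_f=b$, and shows that this pair minimizes the right-hand side.
Varying $N$ gives $T\ge0$, and varying $u$ gives \eqref{eq:EL}.
The bound on $\|T\|$ follows by comparison with $(\theta,0)$.
\end{proof}

\bigskip\noindent\emph{Step~II: Regularity of the stress.}\medskip

In relaxed problems the stress is often more regular than the minimizer; see, e.g., \cite{CM02}.
Here this follows from the sign of $T$.

\begin{lemma}\label{lem:cacc}
In Proposition~\ref{prop:nec}, assume that $p\in C^{0,\alpha}(\bar\omega)$ with $0<\alpha\le1$.
Let $B$ be a disc of radius $r\le1$ with $2B\subset\omega$. Then for $h\in\R^2$ with $|h|<r/4$,
\[
\int_B|T(x+h)-T(x)|^2dx\le C\,|h|^{1+\alpha}\,r^{-2}\int_{2B}(1+|T|^2)\,dx,
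\]
where $C$ depends on $p$ only through an upper bound for its norm.
In particular, if $\alpha=1$, then
\begin{equation}\label{eq:cacc}
\|\nabla T\|_{L^2(B)}\le C\big(1+r^{-1}\|T\|_{L^2(2B)}\big).
\end{equation}
\end{lemma}

\begin{proof}
For a field $Y$, let $DY=(Y(\cdot+h)-Y)/|h|$ and $\overline Y=(Y(\cdot+h)+Y)/2$.
Then $D(Y_1Y_2)=(DY_1)\overline{Y_2}+\overline{Y_1}\,DY_2$.
With $A=df$, we have $Dg_f=(DA)^T\overline A+\overline A^{\,T}DA$, and hence
\[
D(AT):DA=\big|(DA)\,\overline T^{1/2}\big|^2+\tfrac12\,DT:Dg_f .
\]
Since $g_f=g+\bA^{-1}T$, with $g$ and $\bA$ smooth and $\bA$ positive definite,
\[
\tfrac12\,DT:Dg_f\ge c\,|DT|^2-C(1+|\overline T|^2).
\]
Let $\zeta$ be a cut-off function equal to $1$ on $B$, supported in $\frac32B$, with $|\nabla\zeta|\le C/r$.
Testing the difference quotient of \eqref{eq:EL} with $\zeta^2Df$ gives
\[
\int\zeta^2D(AT):DA=-2\int\zeta\,D(AT):(Df\otimes\nabla\zeta)+\int\zeta^2Dp\cdot Df .
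\]
On the right-hand side we use
\[
|D(AT)|\le C\big|(DA)\,\overline T^{1/2}\big|\,|\overline T|^{1/2}+|\overline A|\,|DT|,\qquad|Dp|\le C|h|^{\alpha-1}.
\]
By Young's inequality,
\[
\int\zeta^2|DT|^2\le C\int_{\frac32B}\Big(1+|\overline T|^2+r^{-2}|Df|^2\big(|\overline T|+|\overline A|^2\big)+|h|^{\alpha-1}|Df|\Big).
\]
The claim follows, since $\|Df\|_{L^4(\frac32B)}\le\|A\|_{L^4(2B)}$ and $|A|^4\le C(1+|T|^2)$.
\end{proof}

\bigskip\noindent\emph{Step~III: Thickening a minimizer.}\medskip

Let $p\in C^1(\bar\omega;\R^3)$ and $0<t\le1$, and suppose that $tp$ admits a minimizer $f=\theta+u$.
Choose $c_0>0$ such that $|T|\le2c_0$ implies $g/2\le g_f\le2g$.
Let $\chi=\chi_0(|T|)$, where $\chi_0$ is a fixed smooth function with values in $[0,1]$, vanishing on $[0,c_0]$ and equal to $1$ on $[2c_0,\infty)$.
Set
\[
\nu=(1-\chi)\,n_f,\qquad Z=\{|T|\ge c_0\}.
\]
By \eqref{eq:cacc}, $\nu\in H^1_{\rm loc}$.
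We estimate the fields $X$ and $E$ of Proposition~\ref{prop:rigid} for the pair $(f,\nu)$.

The matrix $X_0=(df,n_f)(d\theta,n)^{-1}$ has positive determinant, so
\begin{equation}\label{eq:X0}
\dist(X_0,\SO(3))\le|X_0^TX_0-I|\le C|g_f-g| .
\end{equation}
Since $|X-X_0|\le C\chi\le C|T|$, we obtain $\dist(X,\SO(3))\le C|T|$.

By \eqref{eq:wein} and $b_f=b=gS$,
\[
E=(1-\chi)\,df\,g_f^{-1}(g_f-g)S+\chi\,df\,S-n_f\otimes\nabla\chi .
\]
The factor $df\,g_f^{-1}$ is bounded where $\chi<1$, and $|df|\le C|T|$ where $\chi>0$. Thus
\begin{equation}\label{eq:E}
|E|\le C|T|+|\nabla\chi|,\qquad|\nabla\chi|\le C\,\mathbf 1_Z|\nabla T| .
\end{equation}
By Chebyshev's inequality, $|Z\cap B_j|^{1/2}\le C\min\{r_j,\|T\|_{L^2(B_j)}\}$.
Together with \eqref{eq:cacc}, this gives
\[
\|\nabla\chi\|_{L^1(B_j)}\le C\,|Z\cap B_j|^{1/2}\big(1+r_j^{-1}\|T\|_{L^2(2B_j)}\big)\le C\|T\|_{L^2(2B_j)} .
\]
Hence $\sum_j\|E\|^2_{L^1(B_j)}\le C\|T\|^2$, and Proposition~\ref{prop:rigid} yields $\|u\|_{H^1}+\|\nu-n\|\le C\|T\|$.
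By Proposition~\ref{prop:nec}, $\|T\|^2\le Ct\|u\|$. Therefore
\begin{equation}\label{eq:Ot}
\|u\|_{H^1}+\|\nu-n\|+\|T\|\le Ct .
\end{equation}

\bigskip\noindent\emph{Step~IV: Linearization.}\medskip

Suppose that $tp$ admits a minimizer for all $t$ in a sequence decreasing to $0$.
By \eqref{eq:Ot}, along a subsequence,
\[
u/t\rightharpoonup\eta\ \text{ in }H^1_0,\qquad
(\nu-n)/t\rightharpoonup m\ \text{ in }L^2,\qquad
T/t\rightharpoonup T_0\ \text{ in }L^2 .
\]
We have $g_f-g=\dot g(u)+du^Tdu$, and the fields $du^Tdu$ and $du\,T$ are $O(t^2)$ in $L^1$.
Dividing the definition of $T$ and \eqref{eq:EL} by $t$, we find
\begin{equation}\label{eq:T0}
T_0=\bA\dot g(\eta)\ge0,\qquad-\dv(d\theta\,T_0)=p .
\end{equation}
To conclude that $p\in\N_+$, it remains to show that $\dot b(\eta)=0$.

We first improve the bound on $|Z|$. Since $T\ge0$,
\[
df\,T:du=\tfrac12T:(g_f-g)+\tfrac12T:du^Tdu\ge\tfrac12\bA^{-1}T:T .
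\]
Testing \eqref{eq:EL} with $u$ and \eqref{eq:T0} with $\eta$, we obtain
\[
\limsup_{t\to0}\frac1{2t^2}\int_\omega\bA^{-1}T:T\le\int_\omega p\cdot\eta=\frac12\int_\omega\bA^{-1}T_0:T_0 .
\]
Thus $T/t\to T_0$ strongly in $L^2$.
As $|Z|\to0$, it follows that $|Z|\le c_0^{-2}\int_Z|T|^2=o(t^2)$.
By \eqref{eq:cacc} and \eqref{eq:E},
\begin{equation}\label{eq:ot}
\|\nabla\chi\|_{L^1(\omega')}=o(t)\qquad\text{for every }\omega'\Subset\omega .
\end{equation}

The relations $df^T\nu=0$ and $|\nu|=1-\chi$ can be written as
\[
d\theta^T(\nu-n)+du^Tn=-du^T(\nu-n),\qquad
2\,n\cdot(\nu-n)=\chi^2-2\chi-|\nu-n|^2 .
\]
The right-hand sides are $O(t^2)$ in $L^1$.
Hence $d\theta^Tm=-d\eta^Tn$ and $n\cdot m=0$.
Differentiating the first of these identities, and using $\partial_{\alpha\beta}\theta=\Gamma^\sigma_{\alpha\beta}\partial_\sigma\theta+b_{\alpha\beta}n$, we get
\begin{equation}\label{eq:bdot}
d\theta^Tdm+d\eta^Tdn=-\dot b(\eta).
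\end{equation}
On the other hand, $df^Td\nu=-(1-\chi)b$ and $d\nu=dn-du\,S+E$, so that
\[
d\theta^Td(\nu-n)+du^Tdn=\chi b+du^Tdu\,S-du^TE .
\]
The field $du$ is bounded where $\nabla\chi\neq0$.
By \eqref{eq:E}, \eqref{eq:Ot} and \eqref{eq:ot}, the right-hand side is therefore $o(t)$ in $L^1_{\rm loc}$.
Dividing by $t$ and comparing with \eqref{eq:bdot}, we obtain $\dot b(\eta)=0$.
This proves (i).

\bigskip\noindent\emph{Step~V: The exceptional loads.}\medskip

Let $p$ and $\eta$ satisfy \eqref{eq:N}, and let $T_0=\bA\dot g(\eta)$.
Testing with $\eta$ and using \eqref{eq:korn} gives $\|\eta\|_{H^1}\le C\|p\|_{H^{-1}}$, with $C$ independent of $p$.
Thus $\eta$ is a continuous linear function of $p$.
It follows that $\N$ is closed, and that $\N_+\cap(-\N_+)=\{0\}$.

Testing \eqref{eq:N} with normal fields gives $p\cdot n=-T_0:b$, so
\[
\|p\cdot n\|\le C\|p\|_{H^{-1}}\qquad\text{for all }p\in\N .
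\]
Since $L^2$ embeds compactly in $H^{-1}$, the normal loads in $\N$ form a finite-dimensional space.
Hence $\N$ has infinite codimension.
Its intersection with $C^\infty(\bar\omega;\R^3)$ is a proper closed subspace of the latter, and is thus nowhere dense.

Now let $p\in\N_+$.
The function $T_0:g$ is a positive constant times $(\tr_g\dot g)\sqrt{\det g}$, where $\dot g=\dot g(\eta)$.
Since $T_0\ge0$, we have $p=0$ as soon as the integral of this function vanishes.
The integral is proportional to the first variation of the area, so it vanishes if $\theta$ is minimal.

Suppose next that $\theta$ is spherical, so that $b=kg$ for a constant $k\ne0$.
The Codazzi equation, linearized at $\theta$, says that $\dot b(\eta)-k\dot g$ is a Codazzi tensor.
As $\dot b(\eta)=0$, we get $\dv_g\dot g=d\tr_g\dot g$.
The first variation of the Gaussian curvature is then
\[
\tfrac12\big(\dv_g\dv_g\dot g-\Delta_g\tr_g\dot g\big)-\tfrac12k^2\tr_g\dot g=-\tfrac12k^2\tr_g\dot g .
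\]
By the Gauss equation, it is also the first variation of $\det b_f/\det g_f$, which is $-k^2\tr_g\dot g$.
The linearized Gauss and Codazzi equations are linear differential identities in $\eta$, so they hold for distributions.
Hence $\tr_g\dot g=0$, which proves (ii).

\bigskip\noindent\emph{Step~VI: Loads of arbitrary amplitude.}\medskip

Suppose that $p\in L^2$ admits a minimizer $f$. We claim that
\begin{equation}\label{eq:normal}
p\cdot n_f=-T:b\qquad\text{a.e.}
\end{equation}
Since $n_f\in W^{1,2}$, at almost every point $x$ it has a first-order Taylor polynomial $L$ with $\|n_f-L\|_{L^4(B(x,r))}=o(r^{3/2})$.
Assume also that $x$ is a Lebesgue point of $p$, and an $L^{4/3}$-Lebesgue point of $df\,T$.
Test \eqref{eq:EL} with $\varphi_rL$, where $\varphi_r=\varphi((\cdot-x)/r)$ and $\varphi$ is a bump function in the unit disc.
Since $n_f^Tdf=0$, the term containing $\nabla\varphi_r$ equals $\int df\,T:((L-n_f)\otimes\nabla\varphi_r)$, which is $o(r^2)$ by H\"older's inequality.
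Dividing by $r^2$, we obtain $p\cdot n_f=df\,T:dn_f=-T:b_f$ at $x$.
This proves \eqref{eq:normal}.

If $\theta$ is planar, then $b_f=b=0$, so $n_f\equiv n$ by \eqref{eq:wein}, and \eqref{eq:normal} gives $p\cdot n=0$.
This is the last assertion of (iii).

For general $\theta$ and $k\in\mathbb N$, let $\mathcal P_k$ be the set of $p\in\mathcal P$ with the following property:
there are a horizontal segment $I\subset\bar\omega$ of length $1/k$, and a $k$-Lipschitz unit vector field $\nu$ on $I$, such that $\|p\cdot\nu\|_{H^{1/2}(I)}\le k$.

Suppose that $p\in\mathcal P$, and that $tp$ admits a minimizer $f$ for some $t\ne0$.
By Lemma~\ref{lem:cacc} with $\alpha=1/4$ and Fubini's theorem, $T$ belongs to $H^{3/5}_{\rm loc}$ on almost every horizontal line.
Hence $g_f$ is continuous on such a line.
We may choose the line so that, along it, $n_f$ is absolutely continuous, and $g_f>0$, \eqref{eq:wein} and \eqref{eq:normal} hold a.e.
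It contains a segment on which $g_f$ is uniformly positive definite.
There $n_f$ is Lipschitz, since $b_f=b$, and $tp\cdot n_f=-T:b$ belongs to $H^{1/2}$.
Thus $p\in\mathcal P_k$ for some $k$.

Each $\mathcal P_k$ is closed, by the Arzel\`a--Ascoli theorem and Fatou's lemma.
To see that it has empty interior, let $p$ be smooth, and set
\[
p_j=p+j^{-1/3}V(jx_1),\qquad V(s)=(\cos s,\ \sin s,\ \cos2s).
\]
Then $p_j\to p$ in $\mathcal P$.
For every unit vector $\nu_0$ the function $V\cdot\nu_0$ is non-constant, and the $H^{1/2}$ seminorm on intervals is scale invariant.
Hence, for large $j$, the seminorm of $V(jx_1)\cdot\nu$ on each period is bounded below, uniformly in $I$ and $\nu$ as above.
Summing the squares over the periods gives
\[
\|p_j\cdot\nu\|_{H^{1/2}(I)}\ge c_k\,j^{1/6}-C_k .
\]
Thus $p_j\notin\mathcal P_k$ for large $j$.
Baire's theorem completes the proof of (iii).\qed

\section{Proof of Theorem~\ref{thm:exist}}\label{sec:exist}

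We prove the three assertions in turn.

\bigskip\noindent\emph{Step~I: Construction of the equilibrium.}\medskip

The linear theory gives one derivative less for the tangential displacement than for the normal one, whereas $b_f$ contains second derivatives of both.
To avoid a loss of derivatives, we write the deformed shell as a normal graph:
\[
f=(\theta+wn)\circ\phi^{-1},\qquad\phi=\mathrm{id}+\psi,
\]
where $\psi\in H^6\cap H^1_0(\omega;\R^2)$ and $w\in H^7\cap H^2_0(\omega)$ are small.
Then $\phi$ is a $C^4$ diffeomorphism of $\bar\omega$, and $f\in\A\cap C^4$.
Since $g_f\circ\phi=d\phi^{-T}g_{\theta+wn}\,d\phi^{-1}$, and likewise for $b_f$, a change of variables gives
\[
\J_{tp}(f)=\int_\omega\mathcal L(t,y,\psi,\nabla\psi,w,\nabla w,\nabla^2w)\,dy .
\]
Here $\mathcal L$ is smooth, once the data have been extended smoothly beyond $\bar\omega$.
All its arguments lie in the algebra $H^5$.
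The Euler--Lagrange operator is therefore a smooth map from a neighborhood of zero in
\[
\R\times(H^6\cap H^1_0)\times(H^7\cap H^2_0)\qquad\text{to}\qquad H^4\times H^3 .
\]
It vanishes at the origin.
Its derivative there with respect to $(\psi,w)$ is the operator of \eqref{eq:lin}, written for $\eta=wn-d\theta\,\psi$.
This is an isomorphism, by the results quoted in Section~\ref{sec:quoted}.
The implicit function theorem gives a smooth curve of solutions $(\psi_t,w_t)$.
The corresponding configurations satisfy
\begin{equation}\label{eq:ft}
\|f_t-\theta\|_{C^4}\le C|t|,\qquad f_t=\theta+t\eta+o(t)\ \text{ in }C^2,
\end{equation}
where $\eta$ solves \eqref{eq:lin}.

A variation $(\dot\psi,\dot w)\in C^3_c$ induces a variation $v$ of $f_t$, differentiable in $C^2$, with $v\circ\phi=\dot w\,n-(df_t\circ\phi)\dot\psi$.
Since $n$ is transversal to the image of $df_t\circ\phi$, every $v\in C_c^\infty(\omega;\R^3)$ arises in this way.
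Hence $f_t$ is a critical point of $\J_{tp}$.

\bigskip\noindent\emph{Step~II: Minimality for $\delta\ge C|t|$.}\medskip

Write $\bar f=f_t$, and denote by $\bar n,\bar g,\bar b,\bar S$ its normal, fundamental forms and shape operator.
For small $t$ we have $\bar f\in\A_{1/2}$.
Let $\bar T=\bA(\bar g-g)$ and $\bar M=\kappa\,\bA(\bar b-b)$; both are $O(|t|)$ in $C^1$.
The variation of the normal in the direction $v$ is $\dot n[v]=-d\bar f\,\bar g^{-1}dv^T\bar n$.
After one integration by parts, the equilibrium equation reads
\begin{equation}\label{eq:weak}
\int_\omega\Big((d\bar f\,\bar T-d\bar n\,\bar M):dv+\dv(d\bar f\,\bar M)\cdot\dot n[v]\Big)dx=t\int_\omega p\cdot v\,dx .
\end{equation}
It involves only first derivatives of $v$, so it holds for all $v\in H^1_0$.

Let $f\in\A_\delta$, and set
\[
u=f-\bar f,\qquad m=n_f-\bar n,\qquad G=g_f-\bar g,\qquad B=b_f-\bar b,\qquad\mathcal D=\|G\|^2+\|B\|^2 .
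\]
Then $u,m\in H^1_0$, and
\[
G=d\bar f^Tdu+du^Td\bar f+du^Tdu,\qquad B=-d\bar f^Tdm-du^Td\bar n-du^Tdm .
\]
Expand the energy, integrate the term $\bar M:d\bar f^Tdm$ by parts, and use \eqref{eq:weak} with $v=u$. This gives
\begin{multline*}
\J_{tp}(f)-\J_{tp}(\bar f)=\int_\omega\Big(\frac14q(G)+\frac\kappa2q(B)\Big)dx\\
+\int_\omega\Big(\frac12\bar T:du^Tdu-\bar M:du^Tdm+\dv(d\bar f\,\bar M)\cdot(m-\dot n[u])\Big)dx .
\end{multline*}
From $df^Tn_f=0$ and $|n_f|=1$ we get
\[
d\bar f^T(m-\dot n[u])=-du^Tm,\qquad\bar n\cdot(m-\dot n[u])=-\tfrac12|m|^2 .
\]
Moreover $dm=E-du\,\bar S$, where by \eqref{eq:wein},
\[
E=dn_f+df\,\bar S=df\,g_f^{-1}(G\bar S-B).
\]
Consequently,
\begin{equation}\label{eq:second}
\J_{tp}(f)-\J_{tp}(\bar f)\ge c\,\mathcal D-C|t|\Big(\|du\|^2+\|m\|^2+\int_\omega|E|\,|du|\,dx\Big).
\end{equation}

We show that the expression in parentheses is at most $C\mathcal D/\delta$.
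Let $Z=\{|G|\ge c_1\}$, where $c_1$ is so small that $df\,g_f^{-1}$ is bounded outside $Z$.
Then $|E|\le C(|G|+|B|)$ outside $Z$, while on $Z$,
\[
|E|\le C\delta^{-1}(|G|+|B|),\qquad1+|du|\le C|G| .
\]
It follows that
\begin{equation}\label{eq:Eest}
\|E\|_{L^1}\le C\big(\mathcal D^{1/2}+\mathcal D/\delta\big),\qquad
\int_\omega|E|\,|du|\,dx\le C\big(\mathcal D^{1/2}\|du\|+\mathcal D/\delta\big).
\end{equation}
Apply Proposition~\ref{prop:rigid} with $\bar f$ in place of $\theta$ and with $\nu=n_f$.
Using \eqref{eq:Eest} and the analog of \eqref{eq:X0}, we obtain
\[
\|du\|^2+\|m\|^2\le C\big(\mathcal D+\mathcal D^2/\delta^2\big).
\]
If $\mathcal D\le\delta$, the right-hand side is at most $C\mathcal D/\delta$.
If $\mathcal D>\delta$, the same bound follows from the pointwise inequality $|du|^2+|m|^2\le C(1+|G|^2)$.
Substituting in \eqref{eq:second} and \eqref{eq:Eest},
\[
\J_{tp}(f)-\J_{tp}(\bar f)\ge\big(c-C|t|/\delta\big)\,\mathcal D .
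\]
Since $\mathcal D=0$ implies $u=0$, this proves (ii).

\bigskip\noindent\emph{Step~III: Failure of minimality for $\delta\le c|t|$.}\medskip

Let $p\notin\N$.
The solution $\eta$ of \eqref{eq:lin} satisfies $\dot b(\eta)\ne0$, since otherwise it would solve \eqref{eq:N}.
We can therefore choose $a\in C_c^\infty(\omega)$ and a unit vector $\xi$ such that
\[
\gamma=\frac\kappa2\int_\omega\Big(q(\dot b(\eta))-q(\dot b(\eta)+a\,\xi\otimes\xi)\Big)dx>0 .
\]
Apply Lemma~\ref{lem:pleat} to $f_t$, with $ta$ in place of $a$, and with
\[
s=\e t^2,\qquad\lambda=\e|t|,\qquad0<\e<1 .
\]
The right-hand sides of both estimates in the lemma are then at most $C\e t^2$.
By \eqref{eq:ft} and the Cauchy--Schwarz inequality, the resulting immersions $f_{t,\ell}$ satisfy
\[
\limsup_{\ell\to0}\J_{tp}(f_{t,\ell})\le\J_{tp}(f_t)-\gamma t^2+C\sqrt\e\,t^2+o(t^2).
\]
Fix $\e$ with $C\sqrt\e<\gamma/2$.
For small $t$, and then small $\ell$, we have $\J_{tp}(f_{t,\ell})<\J_{tp}(f_t)$.
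By the last assertion of the lemma, $f_{t,\ell}\in\A_\delta$ whenever $\delta\le c\,\e|t|$.
This proves (iii).\qed

\section{Discussion}\label{sec:disc}

\paragraph{The remaining loads}
Theorem~\ref{thm:main} rules out, for every shell, an existence theorem valid for all small smooth loads.
It does not classify the loads that admit a minimizer; the zero load is one of them.
We do not know whether a non-zero element of $\N_+$ can admit minimizers at small amplitudes, nor whether part (iii) remains true with $C^\infty$ in place of $\mathcal P$.

\paragraph{Boundary conditions}
The proofs of Theorem~\ref{thm:relax} and Theorem~\ref{thm:main}(i) never use the boundary values of $n_f$, so these results also hold for simply supported shells.
The clamping of the normal is used in Section~\ref{sec:exist}.

\paragraph{The bending term}
The pleats of Lemma~\ref{lem:pleat} are cheap because $b_f$ pairs $dn_f$ with $df$, which is small across the pleat.
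The bending term of \cite{AKM22} is instead $|dn_f+df\,S|$, which detects every rotation of the normal.
The two terms are interchangeable in formal small-strain expansions.
For global minimization they are not: by Theorem~\ref{thm:relax}, the infimum of Koiter's energy is that of a membrane with no bending stiffness.
Theorem~\ref{thm:exist} quantifies how much compression must be excluded for Koiter's term to resist bending.

\appendix
\section{Proof of Lemma~\ref{lem:dense}}\label{app}

We use one-dimensional convex integration.
It suffices to approximate a smooth map $u$ that equals $\theta$ near $\partial\omega$.
Let $L_1,L_2$ be smooth, pointwise independent vector fields on $\bar\omega$, with $L_1=\partial_1u$ near $\partial\omega$.
Write
\[
\partial_1u=\beta L_2+(\operatorname{Re}z)\,L_1+(\operatorname{Im}z)\,L_1\times L_2,
\]
where $z:\bar\omega\to\mathbb C$ equals $1$ near $\partial\omega$.

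Given $\e>0$, we construct a smooth family of $1$-periodic loops $\Lambda(x,\cdot)$ in $\mathbb C\setminus\{0\}$, identically equal to $1$ for $x$ near $\partial\omega$, such that
\begin{equation}\label{eq:loops}
\int_0^1\Lambda(x,s)\,ds=z(x),\qquad\int_0^1|\Lambda(x,s)-z(x)|^4ds\le2\e^4 .
\end{equation}
Triangulate a polygon containing the range of $z$, with mesh at most $\e$, so that $z_0=1$ is a vertex and $0$ is not.
Choose distinct points $s_i\in\R/\mathbb Z$, one for each vertex $z_i$, and a smooth periodic complex function $A$ with $A(s_0)=0$ and $e^{A(s_i)}=z_i$.
Let $\zeta\in C_c^\infty(\omega)$ equal $1$ wherever $z\ne1$, and set $\Lambda_0(x,s)=e^{\zeta(x)A(s)}$.

Placing the barycentric coordinates of $z(x)$ at the points $s_i$ defines a probability measure $\mu_x$, which depends continuously on $x$.
The mean of $\Lambda_0(x,\cdot)$ with respect to $\mu_x$ is $z(x)$, and $|\Lambda_0-z|\le\e$ on the support of $\mu_x$.
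Approximate $\mu_x$ weakly, uniformly in $x$, by positive probability densities that are smooth in $(x,s)$.
Reparametrize each loop by the inverse of the corresponding distribution function.
The error in the mean is arbitrarily small, and vanishes near $\partial\omega$.
Since $\Lambda_0$ is bounded away from zero, subtracting this error gives loops in $\mathbb C\setminus\{0\}$ that satisfy \eqref{eq:loops}.

Now set $\gamma=\beta L_2+(\operatorname{Re}\Lambda)L_1+(\operatorname{Im}\Lambda)L_1\times L_2$, and
\[
u'(x)=u(x)+\frac1k\int_0^{kx_1}\big(\gamma(x,s)-\partial_1u(x)\big)\,ds .
\]
Then $u'=\theta$ near $\partial\omega$, and
\[
\partial_1u'=\gamma(x,kx_1)+O(1/k),\qquad\partial_2u'=\partial_2u+O(1/k).
\]
For large $k$, the field $|\partial_1u'\times L_2|$ is bounded below independently of $k$, and $\|u'-u\|_{W^{1,4}}\le C\e$, where $C$ depends on $L_1$ and $L_2$.

Apply this construction with $(L_1,L_2)=(\partial_1\theta,\partial_2\theta)$.
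Then apply it to $u'$, with the roles of the two indices exchanged, with the fields $(\partial_1u',\partial_2\theta)$, and with a new $\e$.
The second application changes $\partial_1u'$ only by $O(1/k)$.
The result is therefore an immersion in $\A^\infty$, as close to $u$ in $W^{1,4}$ as we wish.\qed

\end{document}
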